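# Long-Distance Entanglement of Superfluid Shells in Trapped Ultracold Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that superfluid shells of the trapped Bose-Hubbard chain can share a Bell pair at any distance. At small fixed tunneling and fixed atom number, the core of a Mott-insulating layer is disentangled from the rest of the gas by two local unitaries, with an error exponentially small in the layer thickness. The mutual entropy across a thick layer is therefore twice the distillable entanglement. A Bell pair appears for odd atom number in a symmetric trap, and also when compression drives an atom through a layer. We give explicit parameter ranges for harmonic and linear traps.

---

Entropy measures how strongly two parts of a system are correlated, but in general it does not say whether the correlation is classical or quantum. The distinction matters in a trapped lattice gas, where superfluid (SF) shells alternate with Mott-insulating (MI) layers. Carr and Oberthaler [1] found numerically that distant shells acquire a large mutual entropy once the trap compresses the MI layers to two or three sites, and they interpreted it as entanglement. Mutual entropy alone does not establish this, because the shells could be in a classical mixture of atom numbers. In this Letter we prove that the shells can be entangled by a full ebit, and that thin layers are not needed.

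Specifically, we treat the Bose-Hubbard chain at finite interaction, with unbounded occupation and an arbitrary trap. We show that an MI layer leaves the gas on its two sides in a pure state, up to local unitaries and uncorrelated local noise. No gap is assumed for the shells, and the allowed tunneling strength does not depend on the system size. We then give two conditions under which the pure state contains a Bell pair. In harmonic and linear traps with $N$ atoms, the pair spans at least $N/6$ sites and its infidelity is exponentially small in $N$.

Earlier work on trapped gases estimated the Josephson coupling across an MI layer [2] and computed block entropies for hard-core [3] and soft-core [4] bosons. For the even $N$ studied in Ref. [4], the half-chain entropy approaches its MI value. Long-distance entanglement through nearly degenerate end states is a familiar mechanism in dimerized spin chains [5] and in Bose-Hubbard chains with engineered couplings [6]. In contrast, distant finite regions of translation-invariant gapped ground states are separable [7]. The closest rigorous results show that observables deep inside a locally gapped region are insensitive to distant perturbations [8,9]. They do not describe the joint state of the gapless regions outside, which is our subject. We borrow the cluster representation of Refs. [10], the stable-polynomial method of Refs. [11], and the use of Uhlmann's theorem for decoupling in Ref. [12].

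We begin with the entropies. For regions $A$ and $B$, the mutual entropy is $I=S_A+S_B-S_{AB}$, with natural logarithms. The distillable entanglement $E_{\rm dist}$ is $\ln 2$ times the number of Bell pairs obtainable per copy by local operations and classical communication (LOCC). It obeys $S_A-S_{AB}\le E_{\rm dist}\le I/2$ [13].

On an open chain of $L$ sites, the Hamiltonian is

$$H=-J\sum_i(b_i^\dagger b_{i+1}+\text{h.c.})+\frac U2\sum_i n_i(n_i-1)+\sum_iV_in_i, \tag{1}$$

with $J,U>0$ and arbitrary real $V_i$. By the Perron-Frobenius theorem, its $N$-atom ground state $\psi$ is unique and positive. Call its energy $E_N$, and choose a chemical potential $\mu\in[E_N-E_{N-1},\,E_{N+1}-E_N]$. We show below that this interval is nonempty. Let $\bar n$ be a positive integer with $\mu-V_i\le U\bar n$ for all $i$.

An *MI layer* of integer filling $k\ge1$ is an interval $P$ on which

$$U(k-1)+\Delta\le\mu-V_i\le Uk-\Delta \tag{2}$$

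for some $\Delta>0$. Then $k\le\bar n$ and $\Delta\le U/2$. Our small parameter is $\epsilon=J\bar n/\Delta$.

The *depth* of a site in $P$ is 1 at the two ends and increases inward. Fix an integer $r\ge0$ with $|P|>10r$. Let $M$ consist of the sites of depth greater than $5r$, and the *core* of those of depth greater than $3r$. The whole chain divides as

$$A'\,|\,A''\,|\,M\,|\,B''\,|\,B',$$

where $A''MB''$ is the core. The two parties hold $A=A'A''$ and $B=B''B'$, and $M$ is traced out.

**Theorem.** *There are absolute constants $\epsilon_0,C>0$ such that the following holds for $\epsilon\le\epsilon_0$. Set $\delta=C\epsilon$ for $r=0$ and $\delta=(C\epsilon)^{r/2}$ for $r\ge1$.*

*(i) There are number-conserving unitaries $u_A$ on $A\cap P$ and $u_B$ on $B\cap P$, and unit vectors $\phi$ on $A'B'$ and $\chi$ on the core, such that*

$$\|\psi-u_Au_B\,(\phi\otimes\chi)\|\le\delta. \tag{3}$$

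*(ii) If $r\ge1$ and $|M|\ge4r$, then*

$$0\le \tfrac12 I-E_{\rm dist}\le C\delta\,[L\ln(N+\bar n+1)+\ln(1/\delta)]. \tag{4}$$

*(iii) If the trap and $P$ are mirror symmetric and $N-k|P|$ is odd, local operations alone extract a Bell pair from one copy of $\rho_{AB}$, with fidelity at least $1-\delta^2$.*

*(iv) In any trap, if the atom number $N_A$ in $A$ satisfies $\langle(-1)^{N_A}\rangle=0$, LOCC extracts a Bell pair from one copy with fidelity at least $1-C\delta^2$.*

The proof has five steps. Throughout, $O(\cdot)$ hides absolute constants. We fix a sufficiently small absolute constant $\alpha$, take $\epsilon_0$ much smaller than $\alpha$, and set $\lambda=\alpha/\epsilon$ and $\nu=\lambda/2$.

First, we remove the constraint of fixed $N$ by showing that $E_N$ is convex. The argument follows Refs. [11], and we claim no novelty for it. Represent states by polynomials, with $b_i^\dagger=z_i$ and $b_i=\partial_i$. Call a polynomial *stable* if it has no zero with all $\mathrm{Im}\,z_i>0$.

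For $\tau>0$ and $i\ne j$, the operator $e^{\tau Jz_i\partial_j}$ replaces $z_j$ by $z_j+\tau Jz_i$. For real $\kappa$, the operator $e^{\kappa n_i}$ rescales $z_i$. Both preserve stability. So does $1+\kappa n_i$ for $\kappa>0$. Indeed, a stable $f$ has $\mathrm{Im}(\partial_if/f)\le0$ in this domain, so

$$f+\kappa z_i\partial_if=z_if\,(1/z_i+\kappa\,\partial_if/f)\neq0 .$$

By Hurwitz's theorem, a nonzero limit of stable polynomials is stable. Hence stability is preserved by

$$e^{-\tau n_i^2}=\lim_{q\to\infty}[(1+\kappa n_i)e^{-\kappa n_i}]^q,\qquad\kappa=\sqrt{2\tau/q},$$

and, by the Trotter formula on polynomials of bounded degree, by $e^{-\tau H}$.

Apply $e^{-\tau H}$ to $(1+\sum_iz_i)^{N+1}$ and set all $z_i=x$. The resulting real polynomial $\sum_ma_mx^m$ has only real zeros, so Newton's inequalities give $a_N^2\ge a_{N-1}a_{N+1}$. Each $a_m$ is a fixed positive multiple of the expectation of $e^{-\tau H}$ in the positive vector $(\sum_ib_i^\dagger)^m|{\rm vac}\rangle$. It therefore behaves as a positive constant times $e^{-\tau E_m}$ for large $\tau$. This proves $E_{N+1}+E_{N-1}\ge2E_N$ for every $N\ge1$.

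Consequently $\psi$ minimizes $K=H-\mu\sum_in_i$ over all atom numbers. We may restrict $K$ to $n_i\le N+\bar n$, since this finite-dimensional space contains $\psi$. After adding a constant, write

$$K=\sum_ih_i+\sum_\beta T_\beta,\qquad \min h_i=0,$$

where $h_i$ is the on-site term and $T_\beta$ is the hopping on bond $\beta$. Let $E$ be the lowest eigenvalue of $K$.

Second, we bound the occupation next to the layer. Let $g_i\ge0$ be the restriction of $K$ to the sites $\le i$, minus its lowest eigenvalue. With $n_*=4(\bar n+2)$, we claim

$$g_i\ge U(n_i-n_*). \tag{5}$$

The increments of $h_i$ are $Un+V_i-\mu\ge U(n-\bar n)$, so $h_i\ge2U(n_i-\bar n-2)$. Together with $h_1\ge0$, this gives Eq. (5) at the first site.

Adding a site cannot raise the lowest eigenvalue, as a product trial state shows. The hopping is at least $-J(n_{i-1}+n_i)$. Using $J\le U/2$ and induction,

$$g_i\ge g_{i-1}+h_i-J(n_{i-1}+n_i)\ge h_i-Jn_i-Jn_*\ge U(n_i-n_*).$$

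The same bound holds from the right end of the chain.

Third, we construct the MI state of the isolated layer. Label Fock states of $P$ by $s=(n_i-k)_{i\in P}$, so that $|0\rangle$ has $k$ atoms on every site. Write $|s|=\sum_i|s_i|$, and let $\ell(s)$ be the diameter of the support of $s$. Equation (2) gives

$$h(s)\equiv\sum_{i\in P}h_i(k+s_i)\ge\Delta|s|.$$

The operators $\sigma_s=\prod_{s_i\neq0}|k+s_i\rangle\langle k|_i$ commute, have norm one, and create $|s\rangle$ from $|0\rangle$.

Let $K_P$ be the restriction of $K$ to $P$, and $T$ its hopping part. We seek an eigenvector $\Omega\propto e^\Gamma|0\rangle$ with $\Gamma=\sum_{s\ne0}c_s\sigma_s$. We call the configurations in $\Gamma$ *clusters*. Since $[\sum_{i\in P}h_i,\sigma_s]=h(s)\sigma_s$, the eigenvalue equation is

$$c_s=-\frac{\langle s|e^{-\Gamma}Te^\Gamma|0\rangle}{h(s)}\qquad(s\ne0). \tag{6}$$

We solve it in the norm

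$$\|c\|=\max_i\sum_{s:\,s_i\ne0}|c_s|\,|s|\,\lambda^{\ell(s)}.$$

For $\beta=(i,i+1)$, put $m_\beta(s)=|s_i|+|s_{i+1}|$. In $e^{-\Gamma}T_\beta e^\Gamma$, all clusters with $m_\beta=0$ cancel. Expand what remains. The numerical coefficients of the terms with $q$ clusters $t_1,\dots,t_q$ add in absolute value to $2^q/q!$.

In the Fock basis, $T_\beta$ maps $|s\rangle$ to a vector of $\ell^1$ norm at most $J(n_i+n_{i+1}+1)\le3J\bar n[1+m_\beta(s)]$. Each $\sigma$ maps a Fock state to a Fock state or to zero. Therefore

$$\|\sigma\cdots\sigma\,T_\beta\,\sigma\cdots\sigma|s\rangle\|_{\ell^1}\le3J\bar n\,[1+m_\beta(s)]\prod_{j=1}^q2m_\beta(t_j). \tag{7}$$

Any new excitations lie on $\beta$ and the clusters, a set of diameter at most $1+\sum_j\ell(t_j)$. The definition of the norm also gives

$$\sum_t2m_\beta(t)|c_t|\lambda^{\ell(t)}\le4\|c\|,\qquad
\sum_{t:\,t_i\ne0}\sum_\beta2m_\beta(t)|c_t|\lambda^{\ell(t)}\le4\|c\|. \tag{8}$$

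An excitation at a given site lies either on $\beta$, which leaves two choices of bond, or in one of the $q$ clusters. By Eqs. (7) and (8), the right side of Eq. (6) thus has norm at most

$$3\alpha\sum_q\frac{2^q}{q!}(2+q)(4\|c\|)^q=3\alpha(2+8\|c\|)e^{8\|c\|}. \tag{9}$$

The bounds are multilinear, so the derivative of this majorant bounds the Lipschitz constant. For small $\alpha$, Eq. (6) is a contraction of the ball $\|c\|\le7\alpha$.

Its fixed point involves only clusters with $\sum_is_i=0$, and it inherits any mirror symmetry of the layer. We normalize $\Omega$ and denote its eigenvalue by $E_P$. It contains exactly $k|P|$ atoms.

Fourth, we attach the rest of the gas. Write $K=K_{\rm out}+K_P+W$, where $W$ is the hopping across the ends of $P$, and set $G=K_{\rm out}+E_P-E$. Since $\langle\Omega|b_i|\Omega\rangle=0$, trial states $\xi\otimes\Omega$ show that $G\ge0$. This is where convexity is needed.

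It follows that $G$ dominates $K_{\rm out}$ minus its lowest eigenvalue. If $b^\#$ creates or annihilates an atom on a site adjacent to $P$, Eq. (5) then gives

$$\|b^\#\xi\|^2\le13\bar n\,\langle\xi|(1+G/\Delta)|\xi\rangle. \tag{10}$$

The vectors $\sigma_s\Omega\propto e^\Gamma|s\rangle$ form a basis, so we can write $\psi=\sum_s\xi_s\otimes\sigma_s\Omega$. The equation $(K-E)\psi=0$ becomes

$$\sum_s[G+h(s)]\xi_s\otimes\sigma_s\Omega=-\sum_s\xi_s\otimes[T,\sigma_s]\Omega-W\psi. \tag{11}$$

We re-expand the right side using

$$X\Omega=\sum_t\langle t|e^{-\Gamma}Xe^\Gamma|0\rangle\,\sigma_t\Omega,$$

which holds for any operator $X$ on $P$. Let $R(s)$ be the greatest depth in the support of $s$, with $R(0)=0$. Weight the norm of component $t$ by $\lambda^{R(t)}$. Every term generated from $s$ satisfies $R(t)\le R(s)+1+\sum_j\ell(t_j)$.

In the commutator, only bonds with $m_\beta(s)\ge1$ contribute, and $\sum_\beta m_\beta(s)\le2|s|$. By Eqs. (7) and (8), its total weighted contribution is

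$$O(J\bar n\lambda)\,|s|\,\lambda^{R(s)}\|\xi_s\|\le O(\alpha)\,h(s)\,\lambda^{R(s)}\|\xi_s\|.$$

For $W$, the same expansion applies with a single boson operator at an end of $P$ in place of $T_\beta$. It gives a factor $O(\sqrt{\bar n(1+|s|)})\,\lambda^{R(s)+1}$. Combining this with Eq. (10) and

$$\Delta\sqrt{(1+|s|)(1+G/\Delta)}\le G+h(s)+\Delta,$$

we find a contribution at most $O(\alpha)\lambda^{R(s)}\|[G+h(s)+\Delta]\xi_s\|$.

Now define the finite sum $\Sigma=\sum_s\lambda^{R(s)}\|[G+h(s)]\xi_s\|$. Since $h(s)\ge\Delta$ for $s\ne0$, Eq. (11) implies

$$\Sigma\le O(\alpha)\,(2\Sigma+\Delta\|\xi_0\|).$$

For small $\alpha$ we absorb $\Sigma$ on the left and obtain

$$\sum_{s\ne0}\lambda^{R(s)}\|\xi_s\|\le O(\alpha)\|\xi_0\|.$$

Normalization of $\psi$ then gives $\|\xi_0\|\le2$. Therefore

$$\psi=Q\,\Omega+O(\epsilon\lambda^{-r}),\qquad Q=\sum_{R(s)\le r}\xi_s\otimes\sigma_s,\qquad\|Q\|=O(1). \tag{12}$$

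The rest of the gas thus acts only on the outer $r$ sites at each end of the layer, up to the stated error. For $r=0$, this is the required factorization with $u_A=u_B=1$ and $\chi=\Omega$.

Fifth, we cut the layer. For an interval $\Lambda\subseteq P$, let $\Omega_\Lambda$ be the normalized state obtained by keeping only the clusters inside $\Lambda$. If a cut divides $\Lambda$ into $\Lambda_1$ and $\Lambda_2$, then

$$\Omega_\Lambda=Z^{-1/2}\,Y(\Omega_{\Lambda_1}\otimes\Omega_{\Lambda_2}),$$

where $Y$ is the exponential of the clusters straddling the cut and $Z$ normalizes the state.

A straddling cluster of diameter $m$ has at most $m$ possible left endpoints. These clusters therefore satisfy $\sum|c_s|\nu^{\ell(s)}\le\|c\|\sum_mm2^{-m}=2\|c\|$. Grouping products by their largest diameter gives

$$Y=\sum_{m\ge0}Y_m,\qquad Y_0=1,\qquad\sum_{m\ge1}\nu^m\|Y_m\|=O(\alpha). \tag{13}$$

Here $Y_m$ acts within $m$ sites of the cut, and $Z=1+O(\alpha)$. The bound also holds with $\|Y_m\|$ replaced by the sum of the absolute coefficients of the $\sigma$'s in $Y_m$.

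Let $F$ and $F'$ have norm at most one, with $F'$ to the right of $F$ and at least $m$ sites between them. We claim that in every $\Omega_\Lambda$,

$$|\langle FF'\rangle-\langle F\rangle\langle F'\rangle|\le2\nu^{-m}. \tag{14}$$

This is trivial for $m=0$, and we proceed by induction. Cut immediately to the right of $F$, and set $\tilde F=F-\langle F\rangle_\Lambda$ and $\tilde F'=F'-\langle F'\rangle_{\Lambda_2}$. The covariance equals

$$Z^{-1}\sum_{j,l}\langle Y_j^\dagger\tilde F\tilde F'Y_l\rangle,$$

evaluated in $\Omega_{\Lambda_1}\otimes\Omega_{\Lambda_2}$. The term $j=l=0$ vanishes.

If $1\le m'=\max(j,l)\le m$, then $\tilde F'$ commutes with both $Y$'s. Averaging over $\Lambda_1$ leaves an operator of norm at most $2\|Y_j\|\|Y_l\|$ on the first $m'$ sites of $\Lambda_2$. The term is then a covariance in $\Omega_{\Lambda_2}$ at separation $m-m'$, so by induction it is at most $4\|Y_j\|\|Y_l\|\nu^{m'-m}$. For $m'>m$ the same bound is trivial. By Eq. (13), the sum is $O(\alpha)\nu^{-m}$, which proves Eq. (14).

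Now take $\Lambda=P$ and $r\ge1$. Let $w\subset P$ be the window of $2r$ sites on each side of a cut. Truncating $Y$ at $m\le r$ costs $O(\nu^{-r})$. The truncated $Y^\dagger Y$ is a combination of products $F_1\otimes F_2$, whose factors have norm at most one and lie within $r$ sites on either side of the cut. Its absolute coefficients sum to $O(1)$.

By Eq. (14) and trace-norm duality, inserting $F_1$ or $F_2$ changes the corresponding reduced state outside $w$ only by a scalar factor, up to $2\nu^{-r}$. Taking traces fixes the overall scalar. Hence the reduced states of $\Omega$ and $\Omega_{\Lambda_1}\otimes\Omega_{\Lambda_2}$ outside $w$ differ by $O(\nu^{-r})$ in trace norm. Uhlmann's theorem [14] supplies a unitary $u$ on $w$ with

$$\Omega=u\,(\Omega_{\Lambda_1}\otimes\Omega_{\Lambda_2})+O(\nu^{-r/2}). \tag{15}$$

This $u$ is a polar factor of $\mathrm{Tr}_{w^c}|\Omega\rangle\langle\Omega_{\Lambda_1}\otimes\Omega_{\Lambda_2}|$. That operator conserves the atom number in $w$, so $u$ can be chosen to do so as well.

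We now assemble the theorem. Apply Eq. (15) at the two ends of the core. This defines $u_A$ and $u_B$, which act at depths $r+1$ through $5r$. Let $\Omega_1$ and $\Omega_3$ be the states $\Omega_\Lambda$ of the outer $3r$ sites at the two ends of $P$. The projectors onto $\Omega_1$ and $\Omega_3$ each fix $u_A^\dagger u_B^\dagger\Omega$ up to $O(\nu^{-r/2})$. Applying both defines a unit vector $\chi$ of definite atom number with

$$u_A^\dagger u_B^\dagger\,\Omega=\Omega_1\otimes\chi\otimes\Omega_3+O(\nu^{-r/2}). \tag{16}$$

The unitaries commute with $Q$, which does not act on the core. Equation (12) therefore gives

$$u_A^\dagger u_B^\dagger\psi=Q(\Omega_1\otimes\Omega_3)\otimes\chi+O(\nu^{-r/2}).$$

Taking $\phi\propto\langle\chi|u_A^\dagger u_B^\dagger\psi\rangle$ proves (i), after enlarging $C$. We use the same definition of $\phi$ for $r=0$. In both cases $\phi$ has exactly $N-k(|P|-6r)$ atoms.

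For (ii), apply Eq. (15) once more at the middle of $M$. The reduced state of $\Omega$ on $P\setminus M$ is then within $O(\delta)$ of a product between left and right. By Eq. (16), so is the reduced state of $\chi$ on $A''B''$. Up to local unitaries, $\rho_{AB}$ is thus within $O(\delta)$ of

$$|\phi\rangle\langle\phi|\otimes\omega_{A''}\otimes\omega_{B''}$$

for some states $\omega_{A''}$ and $\omega_{B''}$. This state has $I=2S_\phi$, where $S_\phi$ is the entanglement entropy of $\phi$. After $A''B''$ is discarded, it has $S_{A'}-S_{A'B'}=S_\phi$. The Fannes inequality [14], in dimension at most $(N+\bar n+1)^L$, and the bounds on $E_{\rm dist}$ quoted above give Eq. (4).

For (iii), choose $u_B$ to be the mirror image of $u_A$. Then $\phi$ is mirror symmetric and has odd atom number. Its component with even number on $A'$ has a Schmidt decomposition $2^{-1/2}\sum_j\sqrt{p_j}\,|x_j\rangle|y_j\rangle$, and its other component is the mirror image:

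$$\phi=\frac1{\sqrt2}\sum_j\sqrt{p_j}\,\big(|x_j\rangle|y_j\rangle+|y_j\rangle|x_j\rangle\big).$$

The $x_j$ have even number and the $y_j$ odd number, so together they are orthonormal. Each party undoes its unitary and maps $x_j\mapsto|0\rangle|j\rangle$, $y_j\mapsto|1\rangle|j\rangle$. This turns $\phi$ into

$$\frac{|01\rangle+|10\rangle}{\sqrt2}\otimes\sum_j\sqrt{p_j}\,|jj\rangle .$$

By Eq. (3), the Bell-pair fidelity is at least $(1-\delta^2/2)^2\ge1-\delta^2$.

For (iv), write $\Pi_X=(-1)^{N_X}$. Since $\Pi_A$ commutes with both unitaries,

$$\langle\Pi_A\rangle_\psi=\langle\Pi_{A'}\rangle_\phi\,\langle\Pi_{A''}\rangle_\chi+O(\delta).$$

By Eq. (13), $\Omega$ is within $O(\alpha)$ of a state with definite atom number in $A\cap P$. Equation (16) then gives $|\langle\Pi_{A''}\rangle_\chi|\ge1/2$; for $r=0$ this factor is one. Hence $\langle\Pi_{A'}\rangle_\phi=O(\delta)$.

Rescaling the two parity components of $\phi$ to equal weight therefore changes $\phi$ by $O(\delta)$. These components are orthogonal on both sides, because the total number is fixed. All Schmidt weights of the rescaled state are thus at most $1/2$, and by Nielsen's theorem [15] such a state converts to a Bell pair by LOCC with certainty. This completes the proof.

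The theorem also describes a whole "wedding cake." For disjoint layers, the projectors $u_Au_B|\chi\rangle\langle\chi|u_A^\dagger u_B^\dagger$ act on disjoint sites, so their errors at most add. Up to local unitaries, the ground state is a product of the MI cores and a single pure state of all the shells.

We now turn to the linear and harmonic traps of Ref. [1]. Take $V_i=V_0|x_i|^p$ with $p=1$ or $2$, on a symmetric chain of half-integer positions $x_i$ that extends to $V_i\ge U$. Suppose that

$$0.55\le\frac{V_0}{U}\Big(\frac N2\Big)^p\le0.7, \tag{17}$$

with $N$ above, and $J/U$ below, suitable absolute constants. We first locate $\mu$.

Let $\mathcal E(\mu)$ be the lowest eigenvalue of $H-\mu\sum_in_i$. Let $\mathcal E_0(\mu)$ be its value at $J=0$, and $N_0(\mu)$ the corresponding atom number. The hopping bound and a Fock trial state give

$$\mathcal E_0(\mu+2J)\le\mathcal E(\mu)\le\mathcal E_0(\mu).$$

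Using $\psi$ as a trial state gives $\mathcal E(\mu\pm\eta)\le\mathcal E(\mu)\mp\eta N$. Since $N_0=-\mathcal E_0'$ is nondecreasing, for $\eta>2J$ we obtain

$$\Big(1-\frac{2J}\eta\Big)N_0(\mu-\eta)\le N\le\Big(1+\frac{2J}\eta\Big)N_0(\mu+\eta+2J).$$

For $0<\mu<U$ we have $N_0(\mu)=2(\mu/V_0)^{1/p}+O(1)$. With $\eta=U/50$, Eq. (17) then excludes both $\mu<U/2$ and $\mu>3U/4$.

The sites with $V_i\le U/4$ therefore form an MI layer with $k=\bar n=1$ and $\Delta=U/4$. Its length is even and at least $N/3$. Choose $r=\lfloor N/60\rfloor$. By (iii), for **every odd $N$ obeying Eq. (17), the two sides share a Bell pair across at least $N/6$ sites, with infidelity at most**

$$(4CJ/U)^{\lfloor N/60\rfloor}.$$

No tuning of $V_0$ within this range is required. The weak-trap example of Ref. [1], which shows little non-local entropy, has even $N=30$.

Symmetry is not needed when the trap is compressed. Vary $V_0$ at fixed $N$ while some interval remains an MI layer with $\epsilon\le\epsilon_0$. Suppose one atom crosses it, in the sense that the value of $N_A$ with probability above $1/2$ changes by one. The ground state is nondegenerate, so $\langle\Pi_A\rangle$ is continuous in $V_0$, and it changes sign. By (iv), the two sides share a Bell pair at some intermediate trap strength. The case $r=0$ applies even to layers of two or three sites, with infidelity $O(\epsilon^2)$.

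In an experiment, $\langle\Pi_A\rangle$ can be read from site-resolved images. The entanglement is between spatial modes, so measuring the pair in complementary bases requires a shared phase reference or a second copy [16]. Our statements concern the ground state. The level splitting is expected to fall exponentially with layer thickness [2], which makes thin layers the practical setting. We have not optimized $\epsilon_0$, and do not claim that it reaches the value $J/U=1/16$ simulated in Ref. [1]. We also do not prove that the entanglement vanishes for generic even $N$.

In conclusion, we proved that at small tunneling an MI layer leaves the two sides of a trapped Bose gas in a pure state, up to local unitaries, local noise and an exponentially small error. The mutual entropy across a thick layer is then entirely entanglement. Compression to thin layers is not necessary for it: odd atom number in a symmetric harmonic or linear trap gives a Bell pair over a distance proportional to the size of the cloud.

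---

[1] L. D. Carr and M. K. Oberthaler, arXiv:0906.4708.

[2] S. Vishveshwara and C. Lannert, Phys. Rev. A **78**, 053620 (2008).

[3] M. Campostrini and E. Vicari, arXiv:1003.3334; arXiv:1005.3150.

[4] Y. Zhang, L. Vidmar, and M. Rigol, arXiv:1908.01824.

[5] L. Campos Venuti, C. Degli Esposti Boschi, and M. Roncaglia, Phys. Rev. Lett. **96**, 247206 (2006).

[6] J. Reslen and S. Bose, arXiv:0812.0303; S. M. Giampaolo and F. Illuminati, arXiv:0910.0016.

[7] R. Ferydouni, T. Jackson, and S. O. Scalet, arXiv:2610.17038.

[8] D. A. Yarotsky, J. Stat. Phys. **118**, 119 (2005); J. Henheik, S. Teufel, and T. Wessel, Lett. Math. Phys. **112**, 9 (2022).

[9] S. Bachmann, W. De Roeck, B. Donvil, and M. Fraas, arXiv:2110.11194; Á. Capel, T. Möbus, and K. Schmidt-Brauns, arXiv:2612.06286.

[10] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).

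[11] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009); D. Wei, arXiv:2609.26802, Sec. 7, and references therein.

[12] F. G. S. L. Brandão and M. Horodecki, Nat. Phys. **9**, 721 (2013).

[13] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005); M. Christandl and A. Winter, J. Math. Phys. **45**, 829 (2004).

[14] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge University Press, 2000).

[15] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).

[16] H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. **91**, 097902 (2003).
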